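\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\enS}{\mathsf{S}}
\newcommand{\tenS}{\mathbf{S}}
\newcommand{\Sgp}{\mathrm{Perm}}
\newcommand{\bGamma}{\bm{\Gamma}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Types A and C by Difference Operators]{Schubert Polynomials in Types A and C by Difference Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short algebraic proofs are given of two theorems of Anderson and Fulton: the existence and uniqueness of the enriched Schubert polynomials of type A, and the fact that their twisted versions map to the twisted Schubert polynomials of type C. The first comes from the fundamental theorem on symmetric polynomials. The second comes from setting $x_0=-x_1$ in one equation, the twist being a change of variables. Both are proved with integer coefficients.
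\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The double Schubert polynomials of Lascoux and Sch\"utzenberger have integer coefficients. Their type C counterparts, due to Billey and Haiman \cite{BH} and to Ikeda, Mihalcea, and Naruse \cite{IMN}, have coefficients in the ring $\Gamma$ of Schur Q-functions. Anderson and Fulton \cite{AF} placed the two on the same footing, by means of \emph{enriched} type A polynomials with coefficients in $\Lambda=\Z[c_1,c_2,\ldots]$. These are a polynomial form of the back-stable Schubert polynomials of Lam, Lee, and Shimozono \cite{LLS1}. Their paper is built around the construction of these polynomials \cite[Theorem~1.1]{AF} and the comparison with type C \cite[Theorem~12.1]{AF}, which allows a twisting parameter $z$. Our purpose is to give elementary proofs of both results, stated here as Theorems~\ref{t.A} and~\ref{t.AC}.

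Several routes to the construction are indicated in \cite{AF}. One can use degeneracy loci (or infinite flag varieties \cite{A}), determinantal formulas for vexillary permutations, or the power series of \cite{LLS1}. One can also prove a supersymmetry of the classical polynomials \cite{BR}, and then apply a theorem on generators for supersymmetric polynomials \cite{St}. None of these is needed here. An enriched polynomial is required to have infinitely many prescribed specializations. We define it by just one of them, using ordinary symmetry in the $x$ variables. The others follow because all these specializations commute with the difference operators.

The proof of the comparison in \cite{AF} uses the degeneracy locus formulas in both types, and intersects a type A locus with a variety of isotropic flags. As noted there, the case $z=0$ is implicit in work of Lam, Lee, and Shimozono, cf.~\cite{LLS2}, and the case of Stanley symmetric functions goes back at least to \cite{BH}. The proof here rests on the observation that the formula for the reflection $s_0$ of type A becomes the formula for the reflection $s_0$ of type C when $x_0=-x_1$. This settles the case $z=0$ in one paragraph. A translation by $z/2$ then gives the general case.

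Several ingredients are borrowed. Induction on length with difference operators is the standard uniqueness argument of \cite{BH}, \cite{IMN}, and \cite{LLS1}. Treating the $y$ variables as scalars is the point of view of double symmetric functions \cite{Mo}. The substitution $x_0=-x_1$ is the algebraic trace of the embedding of isotropic flags in all flags, used in \cite{AF} and \cite{A}. Translating by $z/2$ is the device of taking a formal square root of a line bundle, as in Harris and Tu \cite{HT}. The contribution of this note is to show that these simple tools suffice.

The results we quote are labeled (A1)--(A3) in \S\ref{s.diff} and (C1)--(C2) in \S\ref{s.C}. They are basic properties of the classical polynomials in each type separately, and none involves the enriched polynomials or the twist. Definitions and statements come first, and the proofs are in the last section.

\medskip
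\noindent\textbf{\emph{Notation.}} We keep the notation of \cite{AF}. Thus $x$ and $y$ stand for variables $x_i,y_i$ with $i\in\Z$, and $x_+,y_+$ for those with $i>0$. These variables and $z$ have degree $1$, and $c_k$ has degree $k$. The group $\Sgp_\Z$ is generated by the transpositions $s_i=(i,i+1)$, $i\in\Z$, and has length function $\ell$. For $m\ge0$, let $\Sgp_{>-m}$ be the subgroup fixing all integers $\le -m$, and set $\Sgp_+=\Sgp_{>0}$.

The $c_k$ are collected in the series
\[
c(u)=1+c_1u^{-1}+c_2u^{-2}+\cdots ,
\]
and a homomorphism is specified on $\Lambda$ by giving the image of $c(u)$. Rational functions of $u$ are expanded in descending powers of $u$, and $\Res$ denotes the coefficient of $u^{-1}$. A substitution $u\mapsto u+a$ preserves $\Res$, and $u\mapsto -u+a$ changes its sign.

\section{Enriched Schubert Polynomials}

For $m>0$, let $\gamma^m$ be the automorphism $s_i\mapsto s_{i+m}$ of $\Sgp_\Z$. It acts on $\Lambda[x,y]$ by adding $m$ to the indices of $x$ and $y$, and multiplying $c(u)$ by $\prod_{i=1}^m (u+y_i)/(u-x_i)$. Write $\mathfrak S_w$ for the classical double Schubert polynomial.

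\begin{thm}\label{t.A}
Let $w$ be in $\Sgp_\Z$. Exactly one polynomial $\enS_w(c,x,y)$ in $\Lambda[x,y]$ satisfies
\[
\gamma^m(\enS_w)(0,x,y)=\mathfrak S_{\gamma^m(w)}(x,-y)
\]
for every $m>0$ with $\gamma^m(w)\in\Sgp_+$.
\end{thm}

It is convenient to shift the indices back. For $m\ge 0$, define a homomorphism of $\Z[x,y]$-algebras
\[
\eps_m\colon\Lambda[x,y]\to\Z[x,y],\qquad c(u)\mapsto\prod_{-m<i\le0}\frac{u+y_i}{u-x_i},
\]
and for $w$ in $\Sgp_{>-m}$ set
\[
P^m_w=\mathfrak S_{\gamma^m(w)}(x_{1-m},x_{2-m},\ldots\,;\,-y_{1-m},-y_{2-m},\ldots).
\]
The equation in the theorem then reads $\eps_m(\enS_w)=P^m_w$.

\section{Difference Operators}\label{s.diff}

The involution $s_i^x$ of $\Lambda[x,y]$ exchanges $x_i$ with $x_{i+1}$, and $s_i^y$ exchanges $y_i$ with $y_{i+1}$. They fix all other generators, except that
\begin{equation}\label{e.s0A}
s_0^x\,c(u)=c(u)\,\frac{u-x_0}{u-x_1},\qquad s_0^y\,c(u)=c(u)\,\frac{u+y_1}{u+y_0}.
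\end{equation}
Set $\del_i^x=(1-s_i^x)/(x_i-x_{i+1})$ and $\del_i^y=(1-s_i^y)/(y_i-y_{i+1})$. For $i>-m$, the product $\eps_m(c(u))$ transforms under $s_i^x$ and $s_i^y$ just as $c(u)$ does. Therefore
\begin{equation}\label{e.comm}
\eps_m\text{ commutes with }\del_i^x\text{ and }\del_i^y\text{ for all }i>-m .
\end{equation}

The \emph{difference equations} at $i$, for a family of polynomials $f_w$, are
\begin{align}
\del_i^x f_w&=\begin{cases}f_{ws_i}&\text{if }\ell(ws_i)<\ell(w),\\0&\text{otherwise;}\end{cases}\tag{D$^x$}\label{e.Dx}\\
\del_i^y f_w&=\begin{cases}f_{s_iw}&\text{if }\ell(s_iw)<\ell(w),\\0&\text{otherwise.}\end{cases}\tag{D$^y$}\label{e.Dy}
\end{align}
The classical polynomials $P^m_w$, for $w\in\Sgp_{>-m}$, have the following properties; see \cite[Ch.~VI]{Mac2} or \cite[\S2]{LLS1}.
\begin{enumerate}
\item[(A1)] They are homogeneous of degree $\ell(w)$, and satisfy \eqref{e.Dx} and \eqref{e.Dy} for all $i>-m$.
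\item[(A2)] $P^m_{\id}=1$, and $P^m_w$ vanishes at $x=-y$ if $w\ne\id$.
\item[(A3)] They are unchanged if a variable $\zeta$ is added to every $x_i$ and subtracted from every $y_i$.
\end{enumerate}
The last holds because they are obtained by difference operators from products of factors $x_i+y_j$.

The next statement, cf.~\cite[Theorem~3.1]{AF}, will be proved together with Theorem~\ref{t.A}.

\begin{prop}\label{p.D}
The $\enS_w$ are homogeneous of degree $\ell(w)$, and satisfy \eqref{e.Dx} and \eqref{e.Dy} for all integers $i$. If $w$ is in $\Sgp_+$, then $\enS_w$ is in $\Lambda[x_+,y_+]$.
\end{prop}

\section{The Polynomials of Type C}\label{s.C}

We recall the definitions of \cite[\S11]{AF}, writing the pfaffians with generating functions. For Laurent series $F$ and $G$ in $u^{-1}$, set
\[
\langle F,G\rangle_z=\Res_u\Res_t\,F(u)\,G(t)\,\frac{t-u}{t+u+z},
\]
with the fraction expanded in descending powers of $t$, as
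\[
1+\sum_{j\ge1}(-1)^j\bigl((u+z)^j+u(u+z)^{j-1}\bigr)t^{-j}.
\]
For series $a=\sum_{k\ge0} a_ku^{-k}$ and $b=\sum_{k\ge0} b_ku^{-k}$, this gives
\[
\langle u^{p-1}a,\,u^{q-1}b\rangle_z=\sum_{0\le i\le j\le q}(-1)^j\Bigl(\tbinom ji+\tbinom{j-1}i\Bigr)z^i\,a_{p+j-i}\,b_{q-j},
\]
where $\binom{-1}{0}=0$. These are the expressions used in \cite{AF}.\footnote{The subscript printed there as $\lambda_k-\lambda_l+j-i$ in the entries of the pfaffian is to be read as $\lambda_k+j-i$, as homogeneity requires.} Put $C_{p\,p}=\langle u^{p-1}c,u^{p-1}c\rangle_z$, and
\[
\bGamma=\Lambda[z]/(C_{1\,1},C_{2\,2},\ldots),\qquad \Gamma=\bGamma/z\bGamma .
\]
At $z=0$ one has $c(u)c(-u)=1+\sum_{p\ge1}(-1)^pC_{p\,p}u^{-2p}$. So $\Gamma$ is the quotient of $\Lambda$ by the relation $c(u)c(-u)=1$. We write $\pi$ for the quotient maps $\Lambda[z]\to\bGamma$ and $\Lambda\to\Gamma$, and for their extensions to polynomials in $x_+$ and $y_+$.

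The group of signed permutations is generated by $\Sgp_+$ and the sign change $s_0^C$ of $1$. The type C difference operators on $\Lambda[z][x_+,y_+]$ are $\del_i^C=\del_i^x$ for $i>0$, and $\del_0^C=(1-s_0^C)/(z-2x_1)$. Here $s_0^C$ acts by
\begin{equation}\label{e.s0C}
x_1\mapsto z-x_1,\qquad c(u)\mapsto c(u)\,\frac{u+x_1}{u+z-x_1},
\end{equation}
and fixes the other generators.

Let $w_\circ^{(n)}$ be the signed permutation that negates $1,\ldots,n$. Set
\[
F_k(u)=c(u)\prod_{a=1}^{n-k}(u+x_a)(u+y_a),\qquad 1\le k\le n .
\]
Let $\Pf_n$ be the pfaffian of the alternating matrix with entries $\langle F_k,F_l\rangle_z$ for $k<l\le n$, bordered by entries $\Res F_k$ in positions $(k,n+1)$ if $n$ is odd. This is the pfaffian assigned to $w_\circ^{(n)}$ in \cite{AF}, from the triple $k_i=i$, $p_i=q_i=n+1-i$. Any signed permutation can be written as $w=w_\circ^{(n)}s_{i_1}\cdots s_{i_r}$, with each factor lowering the length (and $s_0$ meaning $s_0^C$). Its \emph{twisted type C Schubert polynomial} is
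\begin{equation}\label{e.defC}
\tenS^C_w=\pi\bigl(\del^C_{i_r}\cdots\del^C_{i_1}\Pf_n\bigr)\in\bGamma[x_+,y_+].
\end{equation}
Let $\enS_w^C\in\Gamma[x_+,y_+]$ be its value at $z=0$.

We need two known facts, both about the case $z=0$.
\begin{enumerate}
\item[(C1)] Sending $c(u)$ to $\prod_{i\ge1}(u+\xi_i)/(u-\xi_i)$ embeds $\Gamma$ in the ring of symmetric functions in $\xi_1,\xi_2,\ldots$ \cite[\S III.8]{Mac1}.
\item[(C2)] The $\enS^C_w$ are the polynomials of \cite{IMN}. In particular, they are independent of choices and homogeneous of degree $\ell(w)$, with $\enS^C_{\id}=1$. They satisfy \eqref{e.Dx} for the operators $\del_i^C$, $i\ge0$, and \eqref{e.Dy} for $i>0$.
\end{enumerate}
For (C2) see \cite[Theorems~1.1 and~1.2]{IMN}, where our $x_i$ and $y_i$ are called $z_i$ and $-t_i$. The top polynomial is put in the above form by the multi-pfaffian formula, due to Kazarian, at the end of that paper; see also \cite[\S3]{T}. That \eqref{e.defC} is independent of choices for general $z$ follows from the next proposition.

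\section{The Twist as a Translation}

In type A, the twisted polynomial is defined to be
\[
\tenS^A_w=\enS_w(c,x-z,y)\in\Lambda[z][x,y].
\]
Although this looks quite unlike the definition in type C, one substitution produces both twists. Put $\zeta=z/2$, and let $\theta$ be the automorphism of $\Lambda[z,\half][x,y]$ that fixes $z$ and sends
\[
c(u)\mapsto c(u-\zeta),\qquad x_i\mapsto x_i-\zeta,\qquad y_i\mapsto y_i-\zeta .
\]

\begin{prop}\label{p.twist}\leavevmode
\begin{enumerate}
\item $\theta$ induces an isomorphism $\Gamma[z,\half]\to\bGamma[\half]$, and $\bGamma$ embeds in $\bGamma[\half]$.
\item $\theta(\enS_w)=\tenS^A_w$ for every $w$ in $\Sgp_\Z$.
\item $\theta(\enS^C_w)=\tenS^C_w$ for every signed permutation $w$.
\end{enumerate}
\end{prop}

\section{From Type A to Type C}

\begin{thm}\label{t.AC}
For every $w$ in $\Sgp_+$, one has $\pi(\tenS^A_w)=\tenS^C_w$ in $\bGamma[x_+,y_+]$.
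\end{thm}

\begin{ex}
For $w=3\,1\,2$,
\begin{align*}
\enS_w&=c_2+(x_1+y_1+y_2)c_1+(x_1+y_1)(x_1+y_2)\\
&=\Res\ \frac{c(u)}{u-x_1}\,(u+y_1)(u+y_2).
\end{align*}
Here $c$ and $x_1$ enter only through $c(u)/(u-x_1)$. This series is fixed by the type A reflection $s_0^x$, and, when $z=0$, also by the type C reflection $s_0^C$. The point of the proof is that the first invariance always implies the second.
\end{ex}

\section{Proofs}

We will repeatedly use the fact that a polynomial which is symmetric in an infinite set of variables cannot contain any of them.

\subsection*{The construction}

For $k\ge0$, set $B_k=\Z[y][x_i : i>-k]$ and $R_k=B_k[c_1,c_2,\ldots]$. The union of the $R_k$ is $\Lambda[x,y]$.

\begin{lem}\label{l.sym}
Let $d\ge 0$ and $m\ge k+d$. In each degree at most $d$, the map $\eps_m$ is a bijection from $R_k$ to the ring of symmetric polynomials in $x_{1-m},\ldots,x_{-k}$ with coefficients in $B_k$.
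\end{lem}

\begin{proof}
Define $b_1,b_2,\ldots$ in $R_k$ by
\[
1+\sum_{j\ge1} b_ju^{-j}=c(u)\,\frac{\prod_{-k<i\le0}(1-x_i/u)}{\prod_{-m<i\le0}(1+y_i/u)} .
\]
This is a unitriangular change of variables, so $R_k$ is the polynomial ring $B_k[b_1,b_2,\ldots]$. The image $\eps_m(b_j)$ is the complete symmetric polynomial $h_j(x_{1-m},\ldots,x_{-k})$. The polynomials $h_1,\ldots,h_{m-k}$ freely generate the symmetric polynomials in these $m-k$ variables, and no $b_j$ with $j>m-k$ occurs in degrees at most $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.A} and Proposition~\ref{p.D}]
By the lemma,
\begin{equation}\label{e.inj}
\text{if }\eps_m(f)=0\text{ for all large }m,\text{ then }f=0 .
\end{equation}
This gives uniqueness.

For existence, take $k\ge0$ minimal with $w\in\Sgp_{>-k}$, and put $d=\ell(w)$ and $M=k+d+1$. Let $v$ range over the elements of $\Sgp_{>-k}$ of length at most $d$. Such a $v$ has no descent at any $i\le -k$, so $P^M_v$ is symmetric in $x_{1-M},\ldots,x_{-k}$, by (A1). The lemma lets us \emph{define} $\enS_v\in R_k$, homogeneous of degree $\ell(v)$, by the single equation
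\[
\eps_M(\enS_v)=P^M_v .
\]
These $\enS_v$ satisfy \eqref{e.Dx} for every integer $i$. For $i<-k$ both sides are zero, since $s_i^x$ fixes $R_k$ pointwise. For $i\ge-k$ both sides lie in $R_{k+1}$, and they have the same image under $\eps_M$, by \eqref{e.comm} and (A1); so they are equal by the lemma.

Now let $m\ge k$ be arbitrary. We show by induction on $\ell(v)$ that
\[
g=\eps_m(\enS_v)-P^m_v\in B_m
\]
is zero. By \eqref{e.comm}, \eqref{e.Dx}, and induction, $\del_i^x g=0$ for all $i>-m$. So $g$ contains no $x$ variable, and may be computed by setting $x=-y$. This sends $\eps_m(c(u))$ to $1$, whatever $m$ is. Hence $\eps_m(\enS_v)$ takes the same value at $x=-y$ as $\eps_M(\enS_v)=P^M_v$. So does $P^m_v$, by (A2). Thus $g=0$, and the case $v=w$ is the theorem.

Equations \eqref{e.Dx} and \eqref{e.Dy} for the whole family follow by applying $\eps_m$ for large $m$, and using \eqref{e.comm}, (A1), and \eqref{e.inj}. If $w$ is in $\Sgp_+$, then $\enS_w$ lies in $R_0$. By \eqref{e.Dy} for $i<0$, it is symmetric in $y_0,y_{-1},\ldots$, so it lies in $\Lambda[x_+,y_+]$.
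\end{proof}

\subsection*{The comparison}

\begin{proof}[Proof of Theorem~\ref{t.AC} for $z=0$]
We show that $f=\pi(\enS_w)-\enS^C_w$ is zero, by induction on $\ell(w)$. This is clear for $w=\id$, so let $w\ne\id$. By Proposition~\ref{p.D}, (C2), and induction, $f$ is killed by $\del_i^x$ and $\del_i^y$ for all $i>0$. Hence $f$ lies in $\Gamma$. Since $w$ is in $\Sgp_+$, it has no descent at $0$ in either type. In type C this says that $s_0^C$ fixes $\enS^C_w$. In type A it says, by \eqref{e.s0A}, that
\[
\enS_w\Bigl(c(u)\,\frac{u-x_0}{u-x_1};\ x_0,x_2,x_3,\ldots;\ y_+\Bigr)=\enS_w\bigl(c(u);\ x_1,x_2,x_3,\ldots;\ y_+\bigr).
\]
Set $x_0=-x_1$. The right side does not change, and by \eqref{e.s0C} the left side becomes $s_0^C(\enS_w)$. Therefore $s_0^C$ fixes $f$. Regarding $f$ as a symmetric function by (C1), this means that
\[
f(x_1,\xi_1,\xi_2,\ldots)=f(\xi_1,\xi_2,\ldots).
\]
A symmetric function that is independent of one of its variables is constant. Since $f$ is homogeneous of positive degree, $f=0$.
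\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.AC} in general]
By the case $z=0$ and Proposition~\ref{p.twist},
\[
\pi(\tenS^A_w)=\pi\theta(\enS_w)=\theta\pi(\enS_w)=\theta(\enS^C_w)=\tenS^C_w
\]
in $\bGamma[\half][x_+,y_+]$. The two ends lie in the subring $\bGamma[x_+,y_+]$, so they are equal there.
\end{proof}

\subsection*{The change of variables}

It remains to check the definitions against $\theta$.

\begin{proof}[Proof of Proposition~\ref{p.twist}]
(1) Put $\bar u=-u-z$ and $g(u)=c(u)c(\bar u)-1$. We first verify that, with $2$ inverted, the relations $C_{p\,p}=0$ are equivalent to $g=0$. (This is the form $\bm\omega(c)=c$ of the relations mentioned in \cite{AF}.)

Write a series $F$ as $F_++F_-$, where $F_+$ is its polynomial part. The fraction defining the bracket is $1+(\bar u-u)/(t-\bar u)$, and $\Res_tF(t)/(t-\bar u)=F_+(\bar u)$. Hence
\begin{align*}
2\langle F,F\rangle_z&=2(\Res F)^2+2\Res\,(\bar u-u)F_-(u)F_+(\bar u)\\
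&=\Res\,(\bar u-u)F(u)F(\bar u).
\end{align*}
For the second equality, expand the last expression into four terms. The term $F_+F_+$ contributes $0$, and $F_-F_-$ contributes $2(\Res F)^2$. The two mixed terms are equal, since $u\mapsto\bar u$ changes the sign of both $\Res$ and $\bar u-u$. Taking $F=u^{p-1}c(u)$ gives
\[
2\,C_{p\,p}=\Res\,(\bar u-u)(u\bar u)^{p-1}g(u).
\]
So, in any quotient of $\Lambda[z,\half]$, if $g=0$ then all $C_{p\,p}$ vanish. Conversely, suppose $g$ has a nonzero leading term $b\,u^{-d}$. Since $g(\bar u)=g(u)$, we have $d=2p$ for some $p\ge1$, and then $C_{p\,p}=\pm b\ne0$.

Now $\theta$ takes $c(u)c(-u)-1$ to $g(u-\zeta)$, whose coefficients generate the same ideal as those of $g(u)$. This gives the isomorphism. In particular, $z$ is not a zero divisor in $\bGamma[\half]$. Suppose a homogeneous $f\in\bGamma$ is killed by a power of $2$. Since $\bGamma/z\bGamma=\Gamma$ is torsion-free by (C1), we have $f=zf'$ with $f'$ homogeneous. Then $f'$ is also killed by a power of $2$, and is zero by induction on the degree.

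(2) We claim that $\enS_w(c(u-\zeta),x+\zeta,y-\zeta)=\enS_w(c(u),x,y)$, as polynomials in $\zeta$. For large $m$, $\eps_m$ takes the two sides to $P^m_w(x+\zeta,y-\zeta)$ and $P^m_w(x,y)$. These agree by (A3), so the claim follows from \eqref{e.inj}. Replacing $x$ by $x-z$ gives (2).

(3) Comparing \eqref{e.s0C} with its value at $z=0$, one sees on the generators that $\theta\circ(s_0^C|_{z=0})=s_0^C\circ\theta$. Also $\theta(-2x_1)=z-2x_1$, and $\theta$ commutes with $\del_i^x$ for $i>0$. So $\theta$ carries the untwisted operators $\del^C_i$ to the twisted ones. It takes $F_k(u)$ to $F_k(u-\zeta)$, so it fixes $\Res F_k$, and
\[
\theta\langle F_k,F_l\rangle_0=\Res_u\Res_t\,F_k(u-\zeta)\,F_l(t-\zeta)\,\frac{t-u}{t+u}=\langle F_k,F_l\rangle_z ,
\]
by translating $t$ and then $u$ by $\zeta$. Thus $\theta(\Pf_n|_{z=0})=\Pf_n$, and (3) follows from \eqref{e.defC} and (1).
\end{proof}

\begin{thebibliography}{LLS2}

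\bibitem[A]{A} D.~Anderson, \emph{Infinite flags and Schubert polynomials}, arXiv:2105.11404.

\bibitem[AF]{AF} D.~Anderson and W.~Fulton, \emph{Schubert polynomials in types A and C}, arXiv:2102.05731.

\bibitem[BH]{BH} S.~Billey and M.~Haiman, \emph{Schubert polynomials for the classical groups}, J. Amer. Math. Soc. \textbf{8} (1995), 443--482.

\bibitem[BR]{BR} A.~S.~Buch and R.~Rim\'anyi, \emph{Specializations of Grothendieck polynomials}, C. R. Math. Acad. Sci. Paris \textbf{339} (2004), 1--4.

\bibitem[HT]{HT} J.~Harris and L.~W.~Tu, \emph{On symmetric and skew-symmetric determinantal varieties}, Topology \textbf{23} (1984), 71--84.

\bibitem[IMN]{IMN} T.~Ikeda, L.~C.~Mihalcea, and H.~Naruse, \emph{Double Schubert polynomials for the classical groups}, Adv. Math. \textbf{226} (2011), 840--886; arXiv:0810.1348.

\bibitem[LLS1]{LLS1} T.~Lam, S.~J.~Lee, and M.~Shimozono, \emph{Back stable Schubert calculus}, Compos. Math. \textbf{157} (2021), 883--962.

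\bibitem[LLS2]{LLS2} T.~Lam, S.~J.~Lee, and M.~Shimozono, \emph{On the coproduct in affine Schubert calculus}, arXiv:1906.08118.

\bibitem[Mac1]{Mac1} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Mac2]{Mac2} I.~G.~Macdonald, \emph{Notes on Schubert Polynomials}, LaCIM, Universit\'e du Qu\'ebec \`a Montr\'eal, 1991.

\bibitem[Mo]{Mo} A.~I.~Molev, \emph{Comultiplication rules for the double Schur functions and Cauchy identities}, Electron. J. Combin. \textbf{16} (2009), R13.

\bibitem[St]{St} J.~R.~Stembridge, \emph{A characterization of supersymmetric polynomials}, J. Algebra \textbf{95} (1985), 439--444.

\bibitem[T]{T} H.~Tamvakis, \emph{Schubert polynomials and degeneracy locus formulas}, in: Schubert Varieties, Equivariant Cohomology and Characteristic Classes (IMPANGA 15), European Mathematical Society, 2018; arXiv:1602.05919.

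\end{thebibliography}

\end{document}
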